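\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\noindent{\Large\bf Smooth cyclic shape invariant potentials of even period: the polygon inequality and a complete classification}

\vspace{1cm}

\noindent The graded Weyl-Heisenberg algebra of fractional supersymmetric quantum mechanics predicts a hierarchy of $k$ cyclic shape invariant Hamiltonians with level spacings $f_0,\dots,f_{k-1}$. For even $k$, the usual potentials of this kind are singular at the origin. We find all the hierarchies of even period with positive spacings that are smooth on the whole line. For $k\ge4$ they exist if and only if no spacing exceeds the sum of the others. Supersymmetry can be unbroken if and only if every spacing is smaller than the sum of the others. The hierarchies correspond one to one to certain pairs of polynomials without zeros in the unit disc. These polynomials give the spectrum, and shape invariance acts on them by a rotation.
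\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{INTRODUCTION}

Supersymmetric quantum mechanics$^{1}$ attaches to a Schr\"odinger operator a sequence of partner Hamiltonians. When the partners differ only by a change of parameters and an additive constant, the potential is called shape invariant,$^{2}$ and its spectrum follows algebraically. Daoud and Kibler$^{3}$ obtained $k$ partners at once from a $Z_k$-graded Weyl-Heisenberg algebra $W_k$. When its structure parameters are constants $f_s$, the spacings of the levels repeat with period $k$. They deduced a cyclic shape invariance relation for the potentials, whose existence for $k>2$ is taken for granted in their argument. Quesne and Vansteenkiste$^{4}$ treated cyclic spectra with a closely related algebra and listed its realization by differential operators as an open question.

Cyclic potentials were introduced by Gangopadhyaya and Sukhatme$^{5}$ for period two and by Sukhatme, Rasinariu and Khare$^{6}$ for any period. The latter authors studied odd superpotentials by series and numerically, and found an inverse-square term at the origin for even periods. The underlying equations are the periodic dressing chain of Veselov and Shabat.$^{7}$ Periods three and four give the fourth and fifth Painlev\'e equations.$^{7,8}$ Known results for even period include a reduction of period four without definite parity,$^{9}$ rational solutions,$^{10}$ and solutions derived from the radial oscillator.$^{11}$ For period three, Schiff and Twiton$^{12}$ described the pole-free real solutions under an assumption on an associated dynamical system. To our knowledge, neither the spacings for which a smooth potential of even period $k\ge4$ exists nor the set of such potentials has been determined.

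Both questions are answered here, for every even period and all positive spacings. The tools have classical sources. We use the transfer matrix of the chain,$^{7,13}$ Birkhoff's connection matrix for difference equations,$^{14,15}$ $\bar\partial$-dressing,$^{16}$ a vanishing lemma of the kind used for Riemann-Hilbert problems,$^{17}$ and Crum's factorization.$^{18}$ The properties needed from them are proved below.

Section 2 sets up the problem and Section 3 states the results. Section 4 associates two polynomials with a smooth hierarchy, and Section 5 constructs the hierarchy from the polynomials. Examples are given in Section 6.

We write $S_0=\{0,\dots,k-1\}$, and $\sigma_1,\sigma_3$ for the Pauli matrices. The adjugate of a matrix $Y$ is $\adj Y$. A prime denotes $d/dx$ and a dot denotes $d/dE$. For a function of the energy, $g^\#(E)=\overline{g(\bar E)}$, entry by entry. Constants in estimates may depend on $x$ and on the parameters.

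\section{PRELIMINARIES AND MOTIVATIONS}

\subsection{The cyclic chain and the algebra $W_k$}

Let $f_s>0$, with $s$ taken modulo $k$, and put $E_n=f_0+\dots+f_{n-1}$, $E_0=0$. Cyclic shape invariance means that the superpotentials $w_s$, with $w_k=w_0$, satisfy
\[
w_s^2+w_s'=w_{s+1}^2-w_{s+1}'+f_s,\qquad s\in S_0. \tag{1}
\]
The sum of these equations is $2\sum w_s'=\sum f_s$. After a dilation and a translation of $x$, we may therefore assume
\[
\sum_{s\in S_0}f_s=1,\qquad \sum_{s\in S_0}w_s(x)=\frac x2. \tag{2}
\]
A real $C^\infty$ solution of (1) and (2) on the whole line will be called a {\it smooth chain}. Supersymmetry is {\it unbroken} if all the functions $\exp(-\int w_s)$ are square integrable. Set
\[
A_s=\frac{d}{dx}+w_s,\qquad H_s=A_s^\dagger A_s+E_s=-\frac{d^2}{dx^2}+V_s .
\]
Then $H_{s+1}=A_sA_s^\dagger+E_s$ and $H_k=H_0+1$. Hence $L=A_{k-1}\cdots A_0$ satisfies $LH_0=(H_0+1)L$.

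Take $k$ copies of $L^2(\mathbb R)$. Let $X_-$ act as $A_s$ from copy $s$ to copy $s+1$, let $X_+=X_-^\dagger$, and let $K=e^{-2\pi is/k}$ on copy $s$. Equation (1) says that $[X_-,X_+]=f_s$ on copy $s+1$. This is the defining relation of $W_k$, with the constants listed in reverse order. When supersymmetry is unbroken, the operator $N$ that numbers the levels in each copy completes the realization. The fractional supercharges of Ref.~3 are then first-order differential operators, and the fractional Hamiltonian is diagonal with entries $(k-1)H_s+{\rm const}$.

\subsection{The difficulty for even periods}

From now on $k=2m$, except in example (iii) of Section 6. In the alternating sum of Eqs.~(1) the derivatives cancel, leaving
\[
2\sum_{s\in S_0}(-1)^sw_s^2=\sum_{s\in S_0}(-1)^sf_s. \tag{3}
\]
Odd superpotentials can thus be smooth only if the right side is zero. This explains the singularities of Refs.~5 and 6. It leaves open which spacings are possible when no parity is imposed.

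\subsection{Weyl functions}

We need the following standard facts$^{19,20}$ about a nonnegative operator $H=-d^2/dx^2+V$ with smooth real $V$. It is essentially self-adjoint. For $E\notin[0,\infty)$ there is, up to a factor, one solution $\psi_\pm$ of $H\psi=E\psi$ that is square integrable at $\pm\infty$. The resolvent kernel is $\psi_-(x)\psi_+(y)/(\psi_+\psi_-'-\psi_+'\psi_-)$ for $x\le y$. The Weyl functions $\mu_\pm=\psi_\pm'(0)/\psi_\pm(0)$ satisfy $\pm\im\mu_\pm>0$ for $\im E>0$, and
\[
\mu_\pm(E)=\mp\sqrt{-E}+o(1),\qquad E\to-\infty. \tag{4}
\]
(The usual statement is for nonreal sectors; it extends to the negative axis by the Phragm\'en-Lindel\"of principle.) Finally, $\mu_+$ and $\mu_-$ together determine $V$. This is the Borg-Marchenko theorem.

If $H_s\psi=E\psi$ and $\zeta$ is a real cutoff function, integration by parts gives
\[
\|\zeta A_s\psi\|^2\le|E-E_s|\,\|\zeta\psi\|^2+2\|\zeta'\psi\|\,\|\zeta A_s\psi\|.
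\]
So $A_s$, and hence $L$, preserves the square integrability of solutions at either end.

\section{SMOOTH CYCLIC HIERARCHIES}

\subsection{Classification}

Put
\[
z_n=e^{2\pi iE_n},\qquad \Theta(z)=\prod_{s\in S_0}(1-\bar z_sz),\qquad \eta=\prod_{s\in S_0}\bar z_s. \tag{5}
\]
Let $u_+,u_-$ be complex polynomials of degree at most $m-1$. Write
\[
u_\pm^*(z)=z^m\,\overline{u_\pm(1/\bar z)},\qquad u=u_+u_-,\qquad u^*=u_+^*u_-^*.
\]
We call the pair {\it admissible} if $u_\pm(0)=1$, if $u_\pm$ have no zeros in $|z|<1$, and if
\[
u+\eta u^*=\Theta. \tag{6}
\]

\medskip\noindent{\bf Theorem 1.} {\it Let $k$ be even. The smooth chains with spacings $f_0,\dots,f_{k-1}$ are in bijection with the admissible pairs. This bijection has the following properties.}

(a) {\it The superpotentials are real-analytic.}

(b) {\it The spectrum of $H_0$ consists of the simple eigenvalues $E_n$, $n\ge0$, for which $u(z_n)\ne0$. The function $\exp(-\int w_s)$ is square integrable if and only if $u(z_s)\neq0$.}

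(c) {\it The shifted chain $(w_1,\dots,w_{k-1},w_0)$ corresponds to the pair $u_\pm(z_1z)$.}

\medskip
Let $a=(f_0,\dots,f_{k-1};u_+,u_-)$, and let $h$ shift the spacings cyclically and replace $u_\pm(z)$ by $u_\pm(e^{2\pi if_0}z)$. Part (c) then reads
\[
V_s(x,a)=V_0(x,h^{(s)}a)+f_0+\dots+f_{s-1}, \tag{7}
\]
where $h^{(s)}$ is the $s$th iterate. This is Eq.~(22) of Ref.~3, with its full set of parameters. Theorem 1 is proved in Sections 4 and 5.

\subsection{The polygon inequality}

Consider the convex polytope
\[
{\cal P}=\Big\{c\in\mathbb R^k:\ c_s\ge0,\ \ \sum c_s=1,\ \ \sum c_sz_s=0\Big\}. \tag{8}
\]

\medskip\noindent{\bf Theorem 2.} {\it Let $k\ge4$ be even. A smooth chain exists if and only if
\[
f_s\le\sum_{t\ne s}f_t\qquad\text{for all }s\in S_0. \tag{9}
\]
One with unbroken supersymmetry exists if and only if all these inequalities are strict, and $\cal P$ then has dimension $k-3$.

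The set of smooth chains maps onto $\cal P$. Each fibre has at most $\binom{k-2}{m-1}$ elements, with equality on a dense open subset of $\cal P$. The levels $E_s,E_s+1,\dots$ belong to the spectrum of $H_0$ exactly when $c_s>0$.}

\medskip
We deduce this from Theorem 1. Every polynomial of degree less than $k$ can be written uniquely as
\[
u(z)=\Theta(z)\sum_{s\in S_0}\frac{c_s}{1-\bar z_sz},\qquad c_s\in\mathbb C, \tag{10}
\]
and $u(z_s)=0$ is equivalent to $c_s=0$. With $u^*(z)=z^k\overline{u(1/\bar z)}$, one finds
\[
u+\eta u^*=\Theta\sum_{s\in S_0}\frac{c_s-\bar c_s\bar z_sz}{1-\bar z_sz}.
\]
Thus (6) holds if and only if the $c_s$ are real with sum $1$. The coefficient of $z^{k-1}$ in $u$ is $-\eta\sum c_sz_s$.

Assume (6). If all $c_s\ge0$, then $\re(u/\Theta)>1/2$ in the disc, so $u$ has no zeros there. Conversely, suppose $u$ has no zeros in the disc. Then $B=\eta u^*/u$ is a finite Blaschke product with $B(0)=0$, and $u/\Theta=1/(1+B)$ has positive real part. Letting $z\to z_s$ radially gives $c_s\ge0$. (The $c_s$ form a Clark measure$^{21}$ of $B$.)

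An admissible pair is therefore a point of $\cal P$ together with a splitting of
\[
u=\prod_{j=1}^{k-2}(1-\alpha_jz),\qquad|\alpha_j|\le1,
\]
into two groups of $m-1$ factors. There are $\binom{k-2}{m-1}$ splittings when the $\alpha_j$ are distinct, and fewer otherwise.

By (6), the zeros of $u$ on the circle are simple and lie among the $z_s$. At a vertex of $\cal P$ at most three $c_s$ are nonzero. There, at least $k-3$ of the $\alpha_j$ lie on the circle, so all the $\alpha_j$ are distinct. Their discriminant is a polynomial in $c$, so it is nonzero on a dense open subset of $\cal P$.

Finally, the $z_s$ cut the circle into arcs of lengths $2\pi f_s$. The origin is in their convex hull if and only if no arc exceeds $\pi$, which is (9). It is a combination of them with all weights positive if and only if every arc is shorter than $\pi$. The three real equations in (8) are independent, which gives the dimension. This proves Theorem 2.

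\section{FROM THE HIERARCHY TO THE POLYNOMIALS}

\subsection{Transfer matrix}

Fix a smooth chain. On solutions of $H_s\psi=E\psi$, the operator $A_s$ acts on the Cauchy data $(\psi,\psi')^{\rm t}$ by
\[
T_s(E)=\begin{pmatrix}w_s&1\\ w_s^2+E_s-E&w_s\end{pmatrix}.
\]
In this section all matrices are evaluated at $x=0$. The matrix of $L$ is $T=T_{k-1}\cdots T_0$, with determinant $P(E)=\prod_{s\in S_0}(E-E_s)$. Put
\[
p=\sqrt{-E},\qquad D=\begin{pmatrix}p^{-1/2}&0\\0&p^{1/2}\end{pmatrix},\qquad M=\frac{D}{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}.
\]
Near infinity, $P^{1/2}$ denotes the single-valued branch that behaves like $p^k=(-E)^m$.

Let $M_l$ be the branch of $M$ on $\mathbb C\setminus[0,\infty)$ with $p^{1/2}>0$ for $E<0$. Let $M_r$ be its continuation from the upper half-plane to $\mathbb C\setminus(-\infty,0]$. Then
\[
M_l=-iM_r\sigma_1\ \ (\im E<0),\qquad M_l^\#=M_l,\qquad M_r^\#=-iM_r\sigma_1. \tag{11}
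\]

With $\gamma_s=w_s(0)^2+E_s$, we have
\[
D^{-1}T_sD=p\left[\sigma_1+\frac{w_s(0)}{p}I+\frac{\gamma_s}{p^2}\begin{pmatrix}0&0\\1&0\end{pmatrix}\right].
\]
Multiply these $k$ matrices. The term of relative order $1/p$ vanishes by (2). The term of relative order $1/p^2$ is diagonal, and by (3) the difference of its entries is
\[
\sum(-1)^s\gamma_s=\tfrac12\sum(-1)^sf_s-\sum_{s\ \rm even}f_s=-\tfrac12 .
\]
Since $P^{-1/2}T$ has determinant $1$,
\[
P^{-1/2}D^{-1}TD=I-\frac{\sigma_3}{4p^2}+O(p^{-3}).
\]
On the other hand, $D(E-1)^{-1}D(E)=I+\sigma_3/(4p^2)+O(p^{-4})$. The two corrections cancel, and for either branch
\[
G(E):=P(E)^{-1/2}M(E-1)^{-1}T(E)M(E)=I+O(|E|^{-3/2}). \tag{12}
\]

\subsection{Canonical solutions}

Let $d_l$ and $d_r$ be the distances from $E$ to $[0,\infty)$ and to $(-\infty,0]$. When the relevant distance is large, (12) shows that the products
\[
U_l=M_l(E)\,G(E)^{-1}G(E-1)^{-1}\cdots,\qquad U_r=M_r(E)\,G(E+1)G(E+2)\cdots
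\]
converge. They are holomorphic, have determinant $1$, and satisfy
\[
U_j(E-1)=P^{-1/2}T(E)U_j(E),\qquad M_j^{-1}U_j=I+O(d_j^{-1/2}),\qquad j=l,r. \tag{13}
\]
The difference equation and the limit $M_j^{-1}U_j\to I$ along horizontal half-lines determine $U_j$ uniquely. In particular, $U_j$ has the same symmetry under $\#$ as $M_j$.

Define
\[
\Delta_l(E)=\prod_{s\in S_0}\frac1{\Gamma(E_s-E)},\qquad \Delta_r(E)=\prod_{s\in S_0}\frac1{\Gamma(1+E-E_s)},\qquad Y_j=\Delta_j^{1/2}U_j .
\]
The square roots are positive far to the left and far to the right, respectively. The zeros of $\Delta_l$ are the $E_n$, $n\ge0$, and are simple. With $\varepsilon=f_{k-1}$, the function $\Delta_r$ has no zeros in $\re E>-\varepsilon$ and is positive on $(-\varepsilon,\infty)$. Equation (13) becomes
\[
Y_l(E)=\adj T(E)\,Y_l(E-1),\qquad Y_r(E-1)=(-1)^mT(E)Y_r(E). \tag{14}
\]
So $Y_l$ and $Y_r$ extend to entire functions, with determinants $\Delta_l$ and $\Delta_r$.

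The two columns of $Y_l$ are Cauchy data of $\psi_+$ and $\psi_-$. To see this, take $E$ large and negative. By Section 2.3, the direction of $U_l^{-1}(1,\mu_\pm)^{\rm t}$ is unchanged by $E\to E-1$. By (4) and (13), it tends to that of $(1,0)^{\rm t}$, respectively $(0,1)^{\rm t}$. The assertion follows for these $E$, and then for all $E\notin[0,\infty)$ by analytic continuation.

\subsection{Connection matrix}

Put $z=e^{2\pi iE}$. The reflection formula for $\Gamma$ gives, for $\im E>0$,
\[
\Delta_l^{1/2}\Delta_r^{1/2}=\kappa\,e^{-i\pi mE}\,\Theta(z)^{1/2},\qquad \Theta(0)^{1/2}=1. \tag{15}
\]
Here $\kappa$ is a constant with $\kappa^2=(2\pi i)^{-k}e^{i\pi\sum E_s}$, so that $\bar\kappa^2=\eta\kappa^2$. The entire matrix $C=\adj(Y_r)\,Y_l$ satisfies
\[
C(E-1)=(-1)^mC(E),\qquad C^\#=i\sigma_1C,\qquad\det C=\Delta_l\Delta_r, \tag{16}
\]
and $\Delta_rY_l=Y_rC$.

By (13), $U_r^{-1}U_l\to I$ as $\im E\to+\infty$ in a vertical strip. Hence $e^{i\pi mE}C$ is a holomorphic function of $z\neq0$ that tends to $\kappa I$ as $z\to0$. By the second relation in (16), it is $O(z^m)$ at infinity. It is therefore a polynomial, and the same relation gives it the form
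\[
C(E)=e^{-i\pi mE}\begin{pmatrix}\kappa\,u_+(z)&-i\bar\kappa\,u_-^*(z)\\ -i\bar\kappa\,u_+^*(z)&\kappa\,u_-(z)\end{pmatrix}. \tag{17}
\]
This defines $u_\pm$. The value at $z=0$ gives $u_\pm(0)=1$ and $u_\pm^*(0)=0$, so $\deg u_\pm\le m-1$. The determinant gives (6).

It remains to exclude zeros in the disc. Fix $E$ with $\im E>0$. Using $\Delta_rY_l=Y_rC$, (13) and (16), we find as the integer $n\to+\infty$
\[
\frac{\mu_+(E+n)}{\sqrt n}\to i\,\frac{C_{11}-C_{21}}{C_{11}+C_{21}},\qquad
\frac{\mu_-(E+n)}{\sqrt n}\to -i\,\frac{C_{22}-C_{12}}{C_{22}+C_{12}},
\]
the limits being taken on the Riemann sphere. The signs of $\im\mu_\pm$ imply $|C_{21}|\le|C_{11}|$ and $|C_{12}|\le|C_{22}|$. A zero of $u_\pm$ with $0<|z|<1$ would make a whole column of $C$ vanish at a nonreal $E$. This is impossible because $\det C\ne0$ there. The pair $(u_+,u_-)$ is thus admissible.

\subsection{Spectrum, shift and uniqueness}

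With $\psi_\pm$ normalized by $Y_l$, the resolvent kernel of $H_0$ is $\psi_-(x)\psi_+(y)/\Delta_l$, which is meromorphic in $E$. It has a pole at $E_n$ exactly when neither column of $Y_l(E_n)$ vanishes. Since $Y_r(E_n)$ is invertible, this is the same condition on the columns of $C(E_n)$. By (17) it means $u(z_n)\ne0$. This proves the first part of (b).

Mark the data of the shifted chain by a tilde. Its transfer matrix is
\[
\tilde T(E-f_0)=T_0(E-1)T(E)T_0(E)^{-1}.
\]
Moreover, $M^{-1}T_0M=-p\,[\sigma_3+O(1/p)]$. The uniqueness in (13) therefore gives
\[
\tilde U_j(E-f_0)=-p^{-1}T_0(E)U_j(E)\sigma_3 .
\]
In the upper half-plane, the diagonal entries of $U_r^{-1}U_l$ are thus unchanged. They equal $u_\pm(z)/\Theta(z)^{1/2}$, and $\tilde\Theta(z)=\Theta(z_1z)$. Hence $\tilde u_\pm(z)=u_\pm(z_1z)$, which is (c). The second part of (b) follows by applying the first part to the level $0$ of the chain shifted $s$ times.

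Suppose now that two chains have the same spacings and the same pair, and distinguish the second by a hat. Then $\hat Y_lY_l^{-1}=\hat Y_rY_r^{-1}$. The left side is holomorphic for $\re E<0$ and the right side for $\re E>-\varepsilon$, so this matrix is entire. By (13) it equals $D[I+O(1/p)]D^{-1}$ at infinity. By Liouville's theorem it is a constant lower triangular matrix with unit diagonal.

Its remaining entry equals $\hat\mu_\pm-\mu_\pm$, which is zero by (4). So $\hat Y_l=Y_l$, and $\hat V_0=V_0$ by the Borg-Marchenko theorem. By (14), $\hat T=T$, and hence $\hat L=L$.

The operator $L$ determines its factors. Indeed, $T_t(E_s)$ is invertible for $t\ne s$. So $L$ annihilates, up to a factor, exactly one solution $\varphi_s$ of $H_0\varphi=E_s\varphi$, and $A_{s-1}\cdots A_0\varphi_s$ is a nonzero multiple of $\exp(-\int w_s)$. This gives $w_0,w_1,\dots$ in turn. The map from chains to pairs is therefore injective.

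\section{FROM THE POLYNOMIALS TO THE HIERARCHY}

Let an admissible pair be given, and define $C$ by (17). Then (16) holds. We shall construct a real-analytic chain with this connection matrix.

\subsection{A sign property}

For $n\ge0$, every row vector of the form $(y_+,y_-)=vC(E_n)$ satisfies
\[
\frac{y_+\bar y_-}{\dot\Delta_l(E_n)}\le0. \tag{18}
\]
If $u(z_n)=0$, a column of $C(E_n)$ vanishes and there is nothing to prove. Otherwise, write $\det C=C_{11}C_{22}(1+B)$, where
\[
B=\frac{C_{11}^\#C_{22}^\#}{C_{11}C_{22}}=\frac{\eta u^*}{u}.
\]
This is a nonconstant Blaschke product in $z$, so its argument has positive derivative along the real $E$ axis. At $E_n$ we thus have $B=-1$ and $\dot B=-i\tau$ with $\tau>0$.

Since $\det C(E_n)=0$, we have $y_-=\lambda y_+$ with $\lambda=C_{12}/C_{11}=-i\bar C_{22}/C_{11}$. Consequently
\[
\frac{\lambda}{\dot\Delta_l\Delta_r}=\frac{\bar C_{22}}{\tau C_{11}^2C_{22}}=\frac{B}{\tau|C_{11}|^2}<0\qquad\text{at }E_n .
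\]
As $\Delta_r(E_n)>0$, this proves (18).

\subsection{An integral equation}

The matrix $S=C/(\Delta_l^{1/2}\Delta_r^{1/2})$ has determinant $1$. It is holomorphic in the strip $-\varepsilon<\re E<0$ and off the real axis. By (15)--(17), it tends to $I$ as $\im E\to+\infty$ and to $-i\sigma_1$ as $\im E\to-\infty$. In both cases the error is $O(e^{-2\pi|\im E|})$, uniformly in $\re E$. By (11),
\[
J:=M_r^{-1}M_lS^{-1}=I+O(e^{-2\pi|\im E|}).
\]
Choose a smooth function $\beta(\re E)$ that equals $1$ for $\re E\le-\varepsilon/3$ and $0$ for $\re E\ge-\varepsilon/4$. On the half-plane $\re E>-\varepsilon$, define
\[
\Phi=M_lS^{-1}\quad(\re E\le-\varepsilon/2),\qquad \Phi=M_r\,e^{\beta\log J}\quad(|E|\text{ large}).
\]
The exponential is read as $I$ where $\beta=0$. The two formulas agree where both apply. Since $SL(2,\mathbb C)$ is simply connected, $\Phi$ extends over the remaining half-disc as a smooth $SL(2,\mathbb C)$-valued function.

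Introduce the free propagator
\[
F(x,E)=e^{x\Lambda},\qquad\Lambda=\begin{pmatrix}0&1\\-E&0\end{pmatrix},\qquad FM=Me^{-px\sigma_3}.
\]
Let $\Omega=F(\bar\partial\Phi)\Phi^{-1}F^{-1}$, where $\bar\partial=\partial/\partial\bar E$, and extend it by zero to $\re E\le-\varepsilon/2$. It is smooth in $E$, entire in $x$, and supported in a vertical strip. It is $O(e^{-\pi|E|})$, locally uniformly in $x$. We consider the equation
\[
R=I+{\cal K}_xR,\qquad({\cal K}_xR)(E)=\frac1\pi\int_{\mathbb C}\frac{R(t)\,\Omega(x,t)}{t-E}\,d^2t. \tag{19}
\]
The operator ${\cal K}_x$ acts on each row separately. It maps bounded sets of continuous rows to equicontinuous families that are uniformly $O(1/E)$. It is therefore compact on the Banach space of bounded continuous rows, and it depends analytically on $x$.

Fix a real $x$, and let $r=(r_1,r_2)$ be a bounded continuous row with $\bar\partial r+r\Omega=0$. Rows of solutions of (19) and of its homogeneous version have this property. Then $rF\Phi$ is holomorphic, and the formulas
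\[
y=\Delta_l^{1/2}\,rFM_l\quad(\re E\le-\varepsilon/2),\qquad y=\Delta_r^{-1/2}\,rF\Phi C\quad(\re E>-\varepsilon) \tag{20}
\]
define one entire row $y=(y_+,y_-)$. It satisfies (18) at every $E_n$. On the circles $|E|=\nu-\varepsilon/2$, with $\nu$ a large integer, we claim that
\[
|y_\pm|\le{\rm const}\;|\Delta_l|^{1/2}\,|e^{\mp px}|\,\big(|r_1||E|^{-1/4}+|r_2||E|^{1/4}\big), \tag{21}
\]
where $\re p\ge0$.

For $\re E\le-\varepsilon/2$ this is immediate. For $\re E\ge-\varepsilon/2$ and $\im E\ge0$, we have
\[
y=\Delta_l^{1/2}\,rM_r\,e^{-px\sigma_3}\,e^{\beta\log J}S .
\]
The circles stay at distance $\varepsilon/2$ from the $E_n$. So $e^{\beta\log J}S$ is bounded on them, and its off-diagonal entries are $O(e^{-2\pi\im E})$. In this region $\re p=\im E/(2\re\sqrt E)$ and $\re\sqrt E\to\infty$. Hence $e^{2|x|\re p-2\pi\im E}\le1$ for large $\nu$, which gives (21). In the lower half-plane the argument is the same, with the two columns exchanged according to (11).

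\subsection{Solvability for every real $x$}

Suppose that $r={\cal K}_xr$. Then $r=O(1/E)$, and (21) shows that
\[
g=y_+y_-^\#/\Delta_l=O(|E|^{-3/2})
\]
on the circles. The residues of $g$ therefore add up to zero. By (18) they are all nonpositive, so each of them vanishes. Thus $g$ is entire, and $g\equiv0$ by the maximum principle. One of $y_+,y_-$ is identically zero.

Assume that $y_+\equiv0$; the other case is symmetric. The holomorphic row $v=rF\Phi$ then satisfies $v_1C_{11}+v_2C_{21}=0$. For large $E$ with $\re E\ge0$ we have $v=rM_re^{-px\sigma_3}$, with the branch of $p$ used in $M_r$. So $v_1v_2$ is bounded in this half-plane.

On the imaginary axis, write $v_1v_2$ as $-v_2^2C_{21}/C_{11}$ above the origin and as $-v_1^2C_{11}/C_{21}$ below it. By (17), both expressions are $O(e^{-\pi|E|})$. A bounded holomorphic function in a half-plane that decays exponentially along the boundary is zero, because otherwise the logarithm of its modulus would be Poisson integrable. Hence $v_1v_2\equiv0$. The linear relation now gives $v\equiv0$, so $y\equiv0$ and $r\equiv0$.

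By the Fredholm alternative, (19) has a unique solution for every real $x$, and this solution is analytic in $x$. The identity $1/(t-E)=-1/E+t/[E(t-E)]$ yields
\[
R=I+\frac{R_1(x)}{E}+O(E^{-2}). \tag{22}
\]
The expansion is uniform for $x$ in a complex neighbourhood of any real point, so it may be differentiated in $x$.

\subsection{Schr\"odinger equation and ladder operator}

Set $U_r=RF\Phi$ on $\re E>-\varepsilon$. Set $U_l=RFM_l$ on $\re E\le-\varepsilon/2$ and $U_l=U_rS$ on $-\varepsilon<\re E<0$. Both matrices are holomorphic. The function $\det R$ is entire and tends to $1$, so they have determinant $1$.

The estimates on $S$ and $J$ show that, for large $E$,
\[
U_l=[R+O(e^{-\pi|E|})]FM_l\ \ (\re E\le1),\qquad U_r=[R+O(e^{-\pi|E|})]FM_r\ \ (\re E\ge-\varepsilon/2). \tag{23}
\]
Here $U_l$ is continued off the real axis as $U_rS$.

By (11) and (16), the pair $(U_l^\#,\,iU_r^\#\sigma_1)$ is also related by $S$ and has the same leading behaviour. Its quotient by $(U_l,U_r)$ is entire and tends to $I$. Therefore $U_l^\#=U_l$, and $R_1$ is real. It is also traceless; call its first row $(a,b)$.

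Because $S$ does not depend on $x$, the matrices $U_l'U_l^{-1}$ and $U_r'U_r^{-1}$ form one entire function. It equals $R'R^{-1}+R\Lambda R^{-1}$. By (22) and Liouville's theorem, it is
\[
\begin{pmatrix}-b&1\\2a-E&b\end{pmatrix}.
\]
Multiply $R$, $U_l$ and $U_r$ on the left by $\left(\begin{smallmatrix}1&0\\-b&1\end{smallmatrix}\right)$, keeping the same names. The second rows of $U_l$ and $U_r$ are now the $x$-derivatives of the first rows. The first rows solve $H_0\psi=E\psi$, with the real-analytic potential
\[
V_0=2a-b'+b^2 .
\]
The new $R$ satisfies $D^{-1}RD=I+O(1/p)$.

By (20), $Y_l=\Delta_l^{1/2}U_l$ is entire. Call its first row $(\psi_+,\psi_-)$. With $Y_r=\Delta_r^{1/2}U_r$ we have $\Delta_rY_l=Y_rC$. The periodicity of $C$ then gives
\[
T(x,E):=P(E)\,Y_l(E-1)Y_l(E)^{-1}=(-1)^mY_r(E-1)Y_r(E)^{-1}. \tag{24}
\]
Since $\Delta_l(E)=P(E)\Delta_l(E-1)$, the first expression is holomorphic for $\re E<1$. The second is holomorphic for $\re E>1-\varepsilon$. So $T$ is entire.

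Apply (23) to the first expression for $\re E\le1$ and to the second for $\re E\ge1$. As $p(E-1)-p(E)=O(1/p)$, this gives $D^{-1}TD=p^k[I+O(1/p)]$. Thus $T$ is a polynomial in $E$, with
\[
T_{11}=(-E)^m+O(E^{m-1}),\qquad T_{12}=\ell(x)(-E)^{m-1}+O(E^{m-2}).
\]
Replace $E$ by $H_0$, acting first, in the expression $T_{11}+T_{12}\,d/dx$. We obtain a real differential operator
\[
L=\frac{d^k}{dx^k}+\ell(x)\frac{d^{k-1}}{dx^{k-1}}+\cdots,\qquad L\psi_\pm(E)=P(E)\psi_\pm(E-1). \tag{25}
\]
The operator $LH_0-(H_0+1)L$ annihilates $\psi_\pm(E)$ for all $E$, so it is zero.

To find $\ell$, let $E\to-\infty$. By (22),
\[
\psi_+=\Delta_l^{1/2}(2p)^{-1/2}e^{-px}\,[1+b/p+O(p^{-2})].
\]
The right side of (25), divided by $\psi_+(E)$, is therefore $p^k-(x/2)p^{k-1}+O(p^{k-2})$. The left side gives $T_{11}+T_{12}\psi_+'/\psi_+=p^k-\ell p^{k-1}+O(p^{k-2})$. Hence $\ell=x/2$.

\subsection{Factorization without poles}

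For $s\in S_0$, the Wronskian $\Delta_l$ of $\psi_+$ and $\psi_-$ has a simple zero at $E_s$. So $\psi_\pm(\cdot,E_s)$ are multiples of one nonzero real solution $\varphi_s$, and they do not both vanish identically. By (25), $L\varphi_s=0$.

We construct the $w_s$ by induction. Suppose that real-analytic $w_0,\dots,w_{s-1}$ have been found, with
\[
H_t=A_t^\dagger A_t+E_t,\qquad H_{t+1}=A_tA_t^\dagger+E_t\qquad(t<s),
\]
and that $L_s=A_{s-1}\cdots A_0$ annihilates $\varphi_0,\dots,\varphi_{s-1}$. (For $s=0$, take $L_0=1$.) Fix a real $x$ and consider
\[
g_s(E)=\frac{(L_s\psi_+)(x,E)\,(L_s\psi_-)(x,E)}{\Delta_l(E)\prod_{t<s}(E-E_t)} .
\]
At $E_t$ with $t<s$, both factors of the numerator vanish, so there is no pole.

On solutions, $L_s$ acts as $\xi_0+\xi_1\,d/dx$, where $\xi_0=O(|E|^{s/2})$ and $\xi_1=O(|E|^{(s-1)/2})$ are real polynomials in $E$. Hence (18) applies to the real row $(L_s\psi_+,L_s\psi_-)$, and the residues at $E_n$, $n\ge s$, are nonpositive. By (21) and (22), $g_s=O(|E|^{-1/2})$ on the circles. Also $g_s\sim1/(2p)$ as $E\to-\infty$. Cauchy's formula now gives
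\[
g_s(E)=\sum_{n\ge s}\frac{\rho_n}{E_n-E},\qquad\rho_n\ge0,
\]
with not all $\rho_n$ equal to zero. In particular, $g_s$ is positive and increasing on $(-\infty,E_s)$.

If $(L_s\varphi_s)(x)$ were zero, the numerator of $g_s$ would have a double zero at $E_s$, while the denominator has a simple one. Then $g_s(E_s)=0$, a contradiction. Thus $L_s\varphi_s$ is a solution of $H_s\psi=E_s\psi$ with no real zeros. The function
\[
w_s=-\frac{(L_s\varphi_s)'}{L_s\varphi_s}
\]
is real-analytic on the line and continues the induction.

The monic operators $L_k$ and $L$ have order $k$ and annihilate the same $k$ independent functions $\varphi_s$. They are therefore equal. It follows that $H_kL=LH_0=(H_0+1)L$, so $H_k=H_0+1$ and the chain closes as in (1). Moreover $\sum w_s=\ell=x/2$, which is (2).

At $x=0$, Eqs.~(23) and (24) show that $U_l$ and $U_r$ satisfy (13) for this chain. They are its canonical solutions, so its connection matrix is the given $C$. This proves surjectivity. Together with Section 4.4 it also proves (a), and Theorem 1 follows.

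\section{EXAMPLES}

(i) For $k=2$ the only candidate is $u_\pm=1$, and (6) requires $f_0=f_1$. The only smooth chain is the harmonic oscillator, in agreement with the explicit formulas of Refs.~3 and 5.

(ii) For $k=4$, spacings in the ratio $4:1:1:1$ admit no smooth chain. The ratio $3:1:1:1$ admits exactly two, both with broken supersymmetry.

Now take spacings $(f_0,f_1,f_0,f_1)$ with $f_0+f_1=1/2$, the pattern of the reduction considered by Spiridonov.$^{9}$ Here $\cal P$ is the segment $c=\frac12(t,1-t,t,1-t)$, $0\le t\le1$, and (10) gives
\[
u_\pm(z)=1\mp\alpha z,\qquad\alpha^2=1-t+t\,e^{-4\pi if_0}.
\]
For $0<t<1$, supersymmetry is unbroken. So every two-gap spectrum of Calogero type is also the spectrum of a one-parameter family of Painlev\'e V potentials that are real-analytic on the whole line.

(iii) Let $k$ be arbitrary, and regard a sequence of $k$ positive spacings as having period $2k$. The inequalities (9) are then strict if $k\ge2$. Every cyclic spectrum of period $k$ is therefore realized by a smooth chain of period $2k$.

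By Theorem 1(c), a shift by $k$ steps acts as $z\mapsto-z$. The chain thus has period $k$ exactly when both $u_\pm$ are even polynomials. Any positive weights of sum $1$ with $c_{s+k}=c_s$ lie in $\cal P$, and they make $u$ a polynomial of degree at most $k-1$ in $z^2$. For odd $k$, it splits into two even factors of degree at most $k-1$ in $z$. Hence odd periods impose no condition on the spacings, as the computations of Ref.~6 suggested.

\section{CONCLUDING REMARKS}

The algebra $W_k$ has a Fock representation for any positive constants $f_s$, and its relations treat all periods alike.$^{3}$ Its realization by smooth first-order operators on the line depends on the parity of $k$. For even $k\ge4$, such a realization with unbroken supersymmetry exists exactly when the $f_s$ are the side lengths of a nondegenerate polygon. The realizations then depend on $k-3$ further real parameters and a finite choice. Each of them is obtained from the linear equation (19), and the partner potentials are related by (7).

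The singularity found in Ref.~6 for even periods is thus unavoidable when one spacing exceeds the sum of the others. In all other cases with $k\ge4$, a smooth hierarchy with the same $f_s$ exists, generally without definite parity.

Two questions are left open. First, solutions with poles and the behaviour at large $|x|$ have not been studied here. It is natural to expect that allowing $\deg u_\pm=m$ describes solutions with an inverse-square term at the origin, but we have not proved this. Second, the positivity of the $f_s$ is used in an essential way. Spacings of both signs would require a replacement for the sign property (18).

\begin{thebibliography}{99}
\bibitem{1} E. Witten, Nucl. Phys. B {\bf 188}, 513 (1981).
\bibitem{2} L. Gendenshtein, JETP Lett. {\bf 38}, 356 (1983).
\bibitem{3} M. Daoud and M. R. Kibler, J. Math. Phys. {\bf 47}, 122108 (2006); quant-ph/0609017.
\bibitem{4} C. Quesne and N. Vansteenkiste, math-ph/9901016; math/9808092.
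\bibitem{5} A. Gangopadhyaya and U. P. Sukhatme, Phys. Lett. A {\bf 224}, 5 (1996).
\bibitem{6} U. P. Sukhatme, C. Rasinariu and A. Khare, Phys. Lett. A {\bf 234}, 401 (1997).
\bibitem{7} A. P. Veselov and A. B. Shabat, Funct. Anal. Appl. {\bf 27}, 81 (1993).
\bibitem{8} V. E. Adler, Physica D {\bf 73}, 335 (1994).
\bibitem{9} V. Spiridonov, Phys. Rev. A {\bf 52}, 1909 (1995); quant-ph/9601030, Section 7.
\bibitem{10} D. G\'omez-Ullate, Y. Grandati, S. Lombardo and R. Milson, arXiv:1811.10186.
\bibitem{11} D. Bermudez, D. J. Fern\'andez C. and J. Negro, J. Phys. A {\bf 49}, 335203 (2016).
\bibitem{12} J. Schiff and M. Twiton, arXiv:1905.12125.
\bibitem{13} K. Takasaki, Commun. Math. Phys. {\bf 241}, 111 (2003).
\bibitem{14} G. D. Birkhoff, Trans. Amer. Math. Soc. {\bf 12}, 243 (1911).
\bibitem{15} A. Borodin, Ann. Math. {\bf 160}, 1141 (2004); I. Krichever, math-ph/0407018.
\bibitem{16} V. E. Zakharov and S. V. Manakov, Funct. Anal. Appl. {\bf 19}, 89 (1985).
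\bibitem{17} X. Zhou, SIAM J. Math. Anal. {\bf 20}, 966 (1989).
\bibitem{18} M. M. Crum, Quart. J. Math. {\bf 6}, 121 (1955).
\bibitem{19} G. Teschl, {\it Mathematical Methods in Quantum Mechanics}, 2nd ed. (American Mathematical Society, Providence, 2014).
\bibitem{20} F. V. Atkinson, Proc. Roy. Soc. Edinburgh A {\bf 88}, 345 (1981); F. Gesztesy and B. Simon, Commun. Math. Phys. {\bf 211}, 273 (2000).
\bibitem{21} D. N. Clark, J. Anal. Math. {\bf 25}, 169 (1972).
\end{thebibliography}

\end{document}
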